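\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=40mm,right=40mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cvn}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\length}[1]{\lVert #1\rVert}
\newcommand{\Dv}{\mathrm{Div}}
\newcommand{\dv}{\mathrm{div}}

\title[A short proof of weak rank rigidity]{A short proof of weak rank rigidity for groups with a navigable path system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dru\c{t}u, Spriano and Zbinden proved that a non-virtually cyclic group acting geometrically on a space with an invariant, undirected, navigable path system either has linear divergence or is acylindrically hyperbolic and has a Morse element. We give a short proof of their theorem. It also shows that the alternative between linear divergence and a contracting element holds for cobounded actions that are not proper.

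The tool is an \emph{angle}, which counts the special paths needed to travel around a ball. Bounded angles give linear divergence. A single large angle gives two group elements $a,b$ such that one of $a$, $b$, $a^{-1}b$ is contracting.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rank rigidity is the principle that a non-positively curved space with enough symmetry is either flat along every geodesic, or negatively curved along some periodic one. Its model is Ballmann's theorem for manifolds \cite{Bal}. In coarse geometry, the first alternative becomes linear divergence and the second becomes the existence of a Morse element. The resulting dichotomy is called \emph{weak rank rigidity}.

Finitely generated groups do not satisfy it in general \cite{OOS}, so some form of non-positive curvature has to be assumed. For CAT(0) groups, the question was raised by Behrstock and Dru\c{t}u \cite{BD}, and settled by Kent and Ricks \cite{KR} and, by another method, by Petyt, Spriano and Zalloum \cite{PSZ}. Recently Dru\c{t}u, Spriano and Zbinden \cite{DSZ} found a much weaker sufficient condition, the existence of a \emph{navigable path system}. They verified it for Helly groups, Coxeter groups, hierarchically hyperbolic groups and many others.

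\subsection{Main Theorem}

The purpose of this paper is to give a short proof of the main result of \cite{DSZ}. The statement below combines Theorems~1.1 and~8.2 of that paper.

\begin{theorem}[Weak rank rigidity, Theorem~\ref{thm:main}]\label{thmi:main}
Let $X$ be a geodesic metric space with an undirected navigable path system $\mc P$. Suppose that a group $G$, not virtually cyclic, acts properly and coboundedly on $X$ and preserves $\mc P$. Then exactly one of the following holds.
\begin{enumerate}
\item The divergence of $G$ is linear; equivalently, no asymptotic cone of $G$ has a cut-point.
\item The group $G$ is acylindrically hyperbolic. It contains an infinite order element that is $\mc P$--contracting and Morse, as well as a stable virtually free subgroup that is not virtually cyclic. All its asymptotic cones have cut-points.
\end{enumerate}
\end{theorem}

The core of the argument quotes no outside result, and it does not use properness. It gives the following.

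\begin{theorem}[Theorem~\ref{thm:cobounded}]\label{thmi:cobounded}
Suppose that a group $G$ acts coboundedly on a geodesic metric space $X$ and preserves an undirected navigable path system $\mc P$. Then $X$ has linear divergence or $G$ contains a $\mc P$--contracting element.
\end{theorem}

\subsection{Angles}

Fix a radius $r$. The \emph{angle} $\angle_m(x,y)$ is the least number of special paths needed to go from $x$ to $y$ without entering the ball $B(m,r)$. If angles between distant points are uniformly bounded at all large radii, then navigability turns the detours into short ones, and the divergence is linear.

Otherwise there is a large angle of the form $\angle_o(ao,bo)$, with $a,b\in G$. Everything that follows rests on one observation (Lemma~\ref{lem:basic}): if $m$ and $m'$ are far apart, then every point $x$ satisfies
\begin{equation}\label{eq:behrstock-intro}
\min\{\angle_m(x,m'),\ \angle_{m'}(x,m)\}\leq 2.
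\end{equation}
Two applications of \eqref{eq:behrstock-intro} show that $\angle_o(g^{-1}o,go)$ is large for some $g\in\{a,b,a^{-1}b\}$. Applied along the orbit of $g$, the same inequality shows that the balls $B(g^io,r)$ cut $X$ into a linearly ordered family of slabs, and that a special path can only cross a slab by visiting the corresponding ball. Hence $g$ is contracting.

\subsection{Relation to earlier work}

The proof in \cite{DSZ} transfers the path system to a graph and builds a family of \emph{generalised contraction spaces}, extending a construction of Zbinden \cite{Zbi}. Their hyperbolicity is proved with the `triangular pull' and an analysis of twelve cases \cite[Section~6]{DSZ}. Two such spaces are then compared, by a counting argument based on the growth of $G$, to show that some contraction space has diameter $1$ or $\infty$ \cite[Section~7]{DSZ}. The contracting element finally comes from the classification of actions on hyperbolic spaces.

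Here the contracting element is found first and explicitly, and none of these steps is needed. A hyperbolic graph appears only afterwards, to obtain acylindrical hyperbolicity. Since the radius $r$ is fixed by then, its hyperbolicity takes a few lines. This graph does not detect all contracting directions, as the spaces of \cite{DSZ} do, and we do not reprove the other results of that paper.

Several ideas are borrowed. A large angle is a numerical form of the \emph{midthin} condition of \cite{DSZ}. The graph of Section~\ref{sec:graph} is a fixed-radius variant of their contraction space and, like theirs, is treated by guessing geodesics. Navigability is used as in the last step of \cite[Theorem~8.1]{DSZ}. Inequality \eqref{eq:behrstock-intro} is a version of Behrstock's inequality \cite{Beh}. Its proof by a first entry point has a counterpart for contracting sets in \cite[Section~2]{Sis18}, and its use to order a chain is familiar from projection complexes \cite{BBF}. The word `angle' is taken from relatively hyperbolic groups, see for instance \cite{DY}. Finally, the choice among $a$, $b$ and $a^{-1}b$ imitates Serre's lemma that two elliptic isometries of a tree with no common fixed point have a hyperbolic product \cite[I.6.5]{Ser}. What is new is the observation that \eqref{eq:behrstock-intro} holds for angles, before any contracting set or hyperbolic space is available, and that this is enough to run Serre's argument.

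\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the definitions and the three standard theorems that we quote. No result of \cite{DSZ} is used. In Section~\ref{sec:angles} we pass from a large angle to a contracting element. In Section~\ref{sec:graph} we show that this element is loxodromic and WPD on a hyperbolic graph. In Section~\ref{sec:wrr} we treat bounded angles and prove Theorems~\ref{thmi:main} and~\ref{thmi:cobounded}.

\section{Preliminaries}\label{sec:prelim}

\begin{cvn}
The letter $X$ always denotes a geodesic metric space, $B(m,r)$ is the closed ball, and groups act by isometries. An action is \emph{proper} if, for each bounded set $B$, only finitely many elements $h$ satisfy $hB\cap B\neq\emptyset$. It is \emph{cobounded} if there is $\rho$ such that every orbit is $\rho$--dense, that is, meets every ball of radius $\rho$.
\end{cvn}

\subsection{Path systems}

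We write $\length{\pgot}$ for the length of a path $\pgot$, and $\pgot^-,\pgot^+$ for its endpoints. Points on a path are understood to come with a parameter, and $\pgot[u,v]$ is the subpath from $u$ to $v$.

A \emph{path system} $\mc P$ on $X$ is a set of uniform quasi-geodesic segments, called \emph{special paths}, that is closed under taking subpaths and contains a path from any point to any other, including all trivial paths. It is \emph{undirected} if it is closed under reversing paths. As in \cite[Section~2.1]{DSZ}, special paths are continuous and their length is controlled by the distance between their endpoints. We fix $\mu\geq 1$ such that
\begin{equation}\label{eq:mu}
\length{\pgot}\leq \mu\, d(\pgot^-,\pgot^+)+\mu \qquad\text{for all }\pgot\in\mc P.
\end{equation}
An \emph{$n$--polygonal line} is a concatenation of at most $n$ special paths.

\begin{definition}[Navigable, {\cite[Section~3.3]{DSZ}}]\label{def:navigable}
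A path system is \emph{navigable} if there are constants $C,k\geq 1$ with the following property. Let $R\geq C$ and $m\in X$, and let $\alpha$ be an $n$--polygonal line with $d(\alpha,m)\geq R$ whose endpoints lie in $B(m,2R)$. Then these endpoints are joined by a $kn$--polygonal line of length at most $CnR$ that misses $B(m,R/C)$.
\end{definition}

\begin{definition}[Contracting, {\cite[Section~2]{Sis18}}]
A set $A\subseteq X$ is \emph{$\mc P$--contracting} if there are a constant $K$ and a map $\pi\colon X\to A$ such that
\begin{enumerate}
\item $d(x,\pi(x))\leq K$ for all $x\in A$;
\item if $d(\pi(x),\pi(y))\geq K$, then every special path from $x$ to $y$ passes within $K$ of both $\pi(x)$ and $\pi(y)$.
\end{enumerate}
An isometry $g$ is \emph{$\mc P$--contracting} if, for some $o\in X$, the map $i\mapsto g^io$ is a quasi-isometric embedding of $\Z$ with $\mc P$--contracting image.
\end{definition}

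\subsection{Morse properties and divergence}

Let $G$ be finitely generated. A subgroup $H$ is \emph{stable} if it is hyperbolic and undistorted, and every quasi-geodesic of $G$ with endpoints in $H$ stays within a distance of $H$ that depends only on its constants. An infinite order element $g$ is \emph{Morse} if $\langle g\rangle$ is stable.

For $0<\delta<1$ and $\epsilon\geq0$, let $\dv_\epsilon(x,y,m;\delta)$ be the infimum of the lengths of the paths $\qgot$ from $x$ to $y$ with
\[
d(\qgot,m)\geq \delta\, d(m,\{x,y\})-\epsilon .
\]
Let $\Dv_\epsilon(n,\delta)$ be its supremum over all $x,y,m\in X$ with $d(x,y)\leq n$. We say that $X$ has \emph{linear divergence} if $\Dv_\epsilon(\,\cdot\,,\delta)$ is bounded above by a linear function for some $\delta$ and $\epsilon$. The same bound then holds for all smaller $\delta$ and larger $\epsilon$. A group acting properly and coboundedly on $X$ is finitely generated and quasi-isometric to $X$, and it has linear divergence exactly when $X$ does \cite[Section~3]{DMS}.

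\begin{theorem}[{\cite[Proposition~1.1, Lemma~3.17 and Proposition~3.24]{DMS}}]\label{thm:DMS}
A finitely generated group has linear divergence if and only if none of its asymptotic cones has a cut-point. If it contains a Morse element, then all of its asymptotic cones have cut-points.
\end{theorem}

\subsection{Actions on hyperbolic graphs}

\begin{theorem}[Guessing geodesics, {\cite[Proposition~3.1]{Bow}}]\label{thm:guessing}
Let $Y$ be a connected graph and let $h\geq0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mc L(x,y)$ containing them, so that
\begin{enumerate}
\item $\mc L(x,y)$ has diameter at most $h$ in $Y$ whenever $d_Y(x,y)\leq 1$;
\item $\mc L(x,y)$ lies in the $h$--neighbourhood of $\mc L(x,w)\cup\mc L(w,y)$ for all vertices $x,y,w$.
\end{enumerate}
Then $Y$ is hyperbolic.
\end{theorem}

Let $G$ act on a hyperbolic graph $Y$, and let $o$ be a vertex. An element $g$ is \emph{loxodromic} if $i\mapsto g^io$ is a quasi-isometric embedding of $\Z$ in $Y$. It is \emph{WPD} if for every $\epsilon>0$ there is $M\geq1$ such that only finitely many elements of $G$ move both $o$ and $g^Mo$ by at most $\epsilon$. Neither property depends on $o$.

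\begin{theorem}\label{thm:WPD}
Let $G$ be finitely generated and not virtually cyclic. Suppose that $G$ acts on a hyperbolic graph with a loxodromic WPD element $g$. Then
\begin{enumerate}
\item $G$ is acylindrically hyperbolic \textup{(\cite[Theorem~1.2]{Osi})};
\item $g$ is Morse \textup{(\cite[Theorem~6.8]{DGO} and \cite[Theorem~1]{Sis16})};
\item $G$ has a stable subgroup isomorphic to the direct product of the free group $F_2$ and a finite group \textup{(\cite[Theorem~2.24]{DGO} and \cite[Theorem~2]{Sis16}; see also \cite[Remark~2.11]{AMST})}.
\end{enumerate}
\end{theorem}

\section{Angles and contracting elements}\label{sec:angles}

\textbf{Standing assumptions:} In this section and the next, a group $G$ acts on $X$ and preserves an undirected path system $\mc P$, and $r\geq1$ is fixed. Navigability is not assumed.

\subsection{Definition and basic properties}

\begin{definition}[Angle]
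For $m,x,y\in X$, the \emph{angle} $\angle_m(x,y)=\angle^r_m(x,y)$ is the least $n\geq1$ such that some $n$--polygonal line from $x$ to $y$ misses $B(m,r)$. It is $\infty$ if there is no such line. Two points are \emph{far} from each other if their distance is greater than $3\mu r$.
\end{definition}

Reversing, concatenating and translating polygonal lines shows that $\angle_m$ is symmetric, that it satisfies the triangle inequality, and that $\angle_{hm}(hx,hy)=\angle_m(x,y)$ for all $h\in G$. If $\angle_m(x,y)\geq2$, then every special path from $x$ to $y$ meets $B(m,r)$. Also, by \eqref{eq:mu} and since $r\geq 1$,
\begin{equation}\label{eq:short}
\length{\pgot}\leq 2\mu r\qquad\text{for all $\pgot\in\mc P$ with } d(\pgot^-,\pgot^+)\leq r.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $m,m',x,y\in X$.
\begin{enumerate}
\item\label{it:move} If $x$ is far from $m$ and $d(x,y)\leq r$, then $\angle_m(x,y)=1$.
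\item\label{it:behrstock} If $m'$ is far from $m$, then $\angle_m(x,m')\leq 2$ or $\angle_{m'}(x,m)\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:move}: By \eqref{eq:short}, a special path from $x$ to $y$ stays at distance greater than $3\mu r-2\mu r\geq r$ from $m$.

\eqref{it:behrstock}: The balls $B(m,r)$ and $B(m',r)$ are closed and disjoint. Follow a special path from $x$ to $m$ up to the first point $z$ that lies in one of them. Suppose that $z\in B(m,r)$. The part of the path from $x$ to $z$ misses $B(m',r)$, so $\angle_{m'}(x,z)=1$. Moreover $\angle_{m'}(z,m)=1$ by \eqref{it:move}. Hence $\angle_{m'}(x,m)\leq2$. If $z\in B(m',r)$, the same reasoning gives $\angle_m(x,m')\leq 2$.
\end{proof}

\subsection{A large angle yields a straight element}

\begin{definition}[Straight]
An element $g\in G$ is \emph{straight at} $o\in X$ if
\[
d(o,go)>4\mu r\qquad\text{and}\qquad \angle_o(g^{-1}o,go)\geq7.
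\]
\end{definition}

\begin{proposition}\label{prop:serre}
Assume that every $G$--orbit is $r$--dense. If $o,x,y\in X$ satisfy $d(o,\{x,y\})>7\mu^2r$ and $\angle_o(x,y)\geq25$, then some element of $G$ is straight at $o$.
\end{proposition}

\begin{proof}
Choose $a,b\in G$ with $d(ao,x)\leq r$ and $d(bo,y)\leq r$, and put $c=a^{-1}b$. By Lemma~\ref{lem:basic}\eqref{it:move} and the triangle inequality,
\begin{equation}\label{eq:23}
\angle_o(ao,bo)\geq23.
\end{equation}
Both $a$ and $b$ move $o$ by more than $6\mu^2r$. Moreover $d(o,co)=d(ao,bo)>4\mu r$. Indeed, otherwise a special path from $ao$ to $bo$ would have length at most $5\mu^2r$ and would miss $B(o,r)$, contrary to \eqref{eq:23}. So each of $a,b,c$ moves $o$ by more than $4\mu r$.

Translating \eqref{eq:23} by $a^{-1}$ and by $b^{-1}$ gives
\[
\angle_{a^{-1}o}(co,o)\geq23\qquad\text{and}\qquad\angle_{b^{-1}o}(c^{-1}o,o)\geq23.
\]
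Since $a^{-1}o$ and $b^{-1}o$ are far from $o$, Lemma~\ref{lem:basic}\eqref{it:behrstock} yields
\[
\angle_o(co,a^{-1}o)\leq2\qquad\text{and}\qquad\angle_o(c^{-1}o,b^{-1}o)\leq2.
\]
Suppose that none of $a,b,c$ is straight at $o$. The triangle inequality along the sequence $ao,\ a^{-1}o,\ co,\ c^{-1}o,\ b^{-1}o,\ bo$ then gives
\[
\angle_o(ao,bo)\leq 6+2+6+2+6=22,
\]
which contradicts \eqref{eq:23}.
\end{proof}

\subsection{Straight elements are contracting}

The next lemma records the position of an arbitrary point along the orbit of a straight element.

\begin{lemma}[Height function]\label{lem:height}
Let $g$ be straight at $o$, and put $m_i=g^io$. There is a function $j\colon X\to\Z$ such that
\begin{enumerate}
\item\label{it:value} $j(m_i)=i$ for all $i\in\Z$;
\item\label{it:gate} if $j(x)<i<j(y)$, then every special path between $x$ and $y$ meets $B(m_i,r)$;
\item\label{it:lip} if $d(x,y)\leq r$, then $|j(x)-j(y)|\leq2$.
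\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
H_i^-=\{x\in X:\angle_{m_i}(x,m_{i-1})\leq2\},\qquad
H_i^+=\{x\in X:\angle_{m_i}(x,m_{i+1})\leq2\}.
\]
Since $\angle_{m_i}(m_{i-1},m_{i+1})\geq7$, the triangle inequality shows that $H_i^-\cap H_i^+=\emptyset$ and that
\begin{equation}\label{eq:sides}
\angle_{m_i}(x,y)\geq3\qquad\text{for all }x\in H_i^-,\ y\in H_i^+.
\end{equation}
By Lemma~\ref{lem:basic}\eqref{it:behrstock}, we have $X=H_{i-1}^+\cup H_i^-$. Therefore $H_i^+\subseteq H_{i-1}^+$ for all $i$. Set
\[
j(x)=\sup\{i : x\in H_{i-1}^+\}\in\Z\cup\{\pm\infty\},
\]
so that $x\in H_i^+$ if and only if $i<j(x)$. We will see below that $j$ is finite.

\eqref{it:value}: The trivial path shows that $m_i\in H_{i-1}^+$. On the other hand $m_i\notin H_i^+$, because $m_i\in B(m_i,r)$.

\eqref{it:gate}: If $j(x)<i<j(y)$, then $x\notin H_{i-1}^+$, so $x\in H_i^-$, while $y\in H_i^+$. Now apply \eqref{eq:sides}.

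\eqref{it:lip}: The balls $B(m_i,r)$ and $B(m_{i+1},r)$ are more than $4\mu r-2r\geq2\mu r$ apart. If $d(x,y)\leq r$, then by \eqref{eq:short} a special path from $x$ to $y$ cannot meet both. By \eqref{it:gate}, no two consecutive integers lie strictly between $j(x)$ and $j(y)$. So if one of these values is finite, then so is the other, and they differ by at most $2$. As $j(o)=0$ and $X$ is geodesic, $j$ is finite everywhere.
\end{proof}

\begin{proposition}\label{prop:contracting}
If $g$ is straight at $o$, then $g$ is $\mc P$--contracting.
\end{proposition}

\begin{proof}
Let $m_i$ and $j$ be as in Lemma~\ref{lem:height}, and let $D=d(o,go)$. We have $d(m_i,m_l)\leq D|i-l|$. Subdividing a geodesic and using parts \eqref{it:value} and \eqref{it:lip} of the lemma gives $|i-l|\leq 2d(m_i,m_l)/r+2$. So $i\mapsto m_i$ is a quasi-isometric embedding.

The map $\pi(x)=m_{j(x)}$ fixes each $m_i$. Suppose that $d(\pi(x),\pi(y))\geq2D$. Then $|j(x)-j(y)|\geq2$, say $j(x)+2\leq j(y)$. By Lemma~\ref{lem:height}\eqref{it:gate}, every special path between $x$ and $y$ meets $B(m_{j(x)+1},r)$ and $B(m_{j(y)-1},r)$. It therefore passes within $D+r\leq2D$ of both $\pi(x)$ and $\pi(y)$.
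\end{proof}

\section{The neck graph}\label{sec:graph}

For a proper action, Sisto has shown that a contracting element lies in a hyperbolically embedded virtually cyclic subgroup \cite{Sis18}. That theorem could replace this section, but in our situation a direct argument is short.

\subsection{Construction and hyperbolicity}

\begin{definition}[Neck graph]
A point $m\in X$ is a \emph{neck} of a special path $\pgot$ if there are points $u,v$ on $\pgot$, both far from $m$, with $\angle_m(u,v)\geq5$. The \emph{neck graph} $Y$ has vertex set $X$, and two distinct points are adjacent if some special path between them has no neck.
\end{definition}

The group $G$ acts on $Y$ by graph isomorphisms. If a special path has no neck, then neither do its subpaths, so its points span a complete subgraph of $Y$. A special path with a neck $m$ meets $B(m,r)$ and contains a point far from $m$, so its length exceeds $2\mu r$. By \eqref{eq:short},
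\begin{equation}\label{eq:adjacent}
d(x,y)\leq r\quad\Longrightarrow\quad d_Y(x,y)\leq1.
\end{equation}
In particular $Y$ is connected, and the points of any special path span a connected subgraph.

\begin{proposition}\label{prop:hyperbolic}
The neck graph is hyperbolic.
\end{proposition}

\begin{proof}
For $x,y\in X$, choose a special path $\pgot_{xy}$ from $x$ to $y$, without a neck if possible. Let $\mc L(x,y)$ be the subgraph spanned by its points. We verify the hypotheses of Theorem~\ref{thm:guessing} with $h=5$. The first holds because $\mc L(x,y)$ is complete when $d_Y(x,y)\leq1$. For the second, let $z$ be a point of $\pgot=\pgot_{xy}$ and let $w\in X$. It suffices to find a point of $\pgot_{xw}\cup\pgot_{wy}$ at $d_Y$--distance at most $4$ from $z$.

If $\pgot[z,y]$ has no neck, then $y$ is such a point. Otherwise, subdivide $\pgot[z,y]$ by points $z=z_0,z_1,\dots,z_n=y$ into pieces of length at most $r$. Let $i\geq1$ be least such that $\pgot[z,z_i]$ has a neck $m$. Let $u,v\in\pgot[z,z_i]$ be as in the definition of a neck, with $u$ before $v$, and let $z'$ be a point of $\pgot[u,v]$ in $B(m,r)$. Since $\pgot[z,z_{i-1}]$ has no neck, \eqref{eq:adjacent} gives $d_Y(z,z')\leq2$, and hence $d_Y(z,m)\leq3$.

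The paths $\pgot[x,u]$ and $\pgot[v,y]$ miss $B(m,r)$. Indeed, otherwise some subpath of $\pgot$ containing $u$ or $v$ would have both endpoints in $B(m,r)$, one of them being $z'$. By \eqref{eq:mu} its length would be at most $3\mu r$, so it would lie within $r+\frac32\mu r\leq3\mu r$ of $m$. But $u$ and $v$ are far from $m$.

As $\angle_m(u,v)\geq5$, the $4$--polygonal line
\[
\pgot[x,u]^{-1}\ast\pgot_{xw}\ast\pgot_{wy}\ast\pgot[v,y]^{-1}
\]
from $u$ to $v$ meets $B(m,r)$. It must do so at a point of $\pgot_{xw}\cup\pgot_{wy}$. By \eqref{eq:adjacent}, this point is at $d_Y$--distance at most $4$ from $z$.
\end{proof}

\subsection{The action of a straight element}

\begin{proposition}\label{prop:WPD}
Assume that $G$ acts properly on $X$. If $g$ is straight at $o$, then $g$ is loxodromic and WPD for the action on $Y$.
\end{proposition}

\begin{proof}
Let $m_i$ and $j$ be as in Lemma~\ref{lem:height}. We first show that
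\begin{equation}\label{eq:Ylip}
|j(x)-j(y)|\leq3\,d_Y(x,y)\qquad\text{for all }x,y\in X.
\end{equation}
Suppose that $j(y)\geq j(x)+4$, and put $i=j(x)+2$. By Lemma~\ref{lem:height}\eqref{it:gate}, any special path between $x$ and $y$ contains points $u\in B(m_{i-1},r)$ and $v\in B(m_{i+1},r)$. Both are at distance greater than $4\mu r-r\geq 3\mu r$ from $m_i$. Lemma~\ref{lem:basic}\eqref{it:move} gives $\angle_{m_i}(u,v)\geq7-2=5$, so $m_i$ is a neck of the path. Thus $x$ and $y$ are not adjacent, which proves \eqref{eq:Ylip}. In particular $d_Y(o,g^io)\geq|i|/3$, so $g$ is loxodromic.

Given $\epsilon>0$, choose an integer $N>3\epsilon$ and a special path $\pgot$ from $o=m_0$ to $m_{2N}$. Suppose that $h\in G$ moves both $m_0$ and $m_{2N}$ by at most $\epsilon$ in $Y$. By \eqref{eq:Ylip} we have $j(hm_0)<N<j(hm_{2N})$. So the special path $h\pgot$ meets $B(m_N,r)$, by Lemma~\ref{lem:height}\eqref{it:gate}. Since $\pgot$ is bounded and the action on $X$ is proper, there are only finitely many such $h$.
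\end{proof}

\section{Weak rank rigidity}\label{sec:wrr}

It remains to treat the case in which Proposition~\ref{prop:serre} does not apply at any large radius. This is the only place where navigability is used.

\begin{proposition}\label{prop:divergence}
Let $\mc P$ be an undirected navigable path system on $X$, and let $r_0\geq1$. Suppose that $\angle^r_m(x,y)\leq24$ for all $r\geq r_0$ and all $m,x,y\in X$ with $d(m,\{x,y\})>7\mu^2r$. Then $X$ has linear divergence.
\end{proposition}

\begin{proof}
Let $C$ be as in Definition~\ref{def:navigable}, and put $\delta=1/(8C\mu^2)$ and $\epsilon=\max\{r_0,C\}$. We show that
\[
\Dv_\epsilon(n,\delta)\leq27C\mu(n+1).
\]
Let $x,y,m\in X$, let $\pgot$ be a special path from $x$ to $y$, and set $r=d(m,\{x,y\})/(8\mu^2)$. By \eqref{eq:mu}, it suffices to join $x$ to $y$ by a path of length at most $27C\length{\pgot}$ that stays at distance at least $r/C-\epsilon$ from $m$.

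If $r\leq\epsilon$, or if $\pgot$ misses $B(m,r)$, then $\pgot$ itself is such a path. So assume that $r>\epsilon$ and that $\pgot$ meets $B(m,r)$. Since $d(m,\{x,y\})\geq8r$, we have $\length{\pgot}\geq r$. Let $x'$ and $y'$ be the first and last points of $\pgot$ in $B(m,2r)$. The paths $\pgot[x,x']$ and $\pgot[y',y]$ stay at distance at least $2r$ from $m$.

By hypothesis, there is a $24$--polygonal line $\alpha$ from $x$ to $y$ that misses $B(m,r)$. Then $\pgot[x,x']^{-1}\ast\alpha\ast\pgot[y',y]^{-1}$ is a $26$--polygonal line from $x'$ to $y'$ that misses $B(m,r)$. Navigability, with $R=r$, gives a path $\qgot$ from $x'$ to $y'$ of length at most $26Cr$ that misses $B(m,r/C)$. The path $\pgot[x,x']\ast\qgot\ast\pgot[y',y]$ also misses $B(m,r/C)$, and its length is at most $\length{\pgot}+26Cr\leq27C\length{\pgot}$.
\end{proof}

We can now prove the two theorems of the introduction.

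\begin{theorem}\label{thm:cobounded}
Let $G$ act coboundedly on $X$, preserving an undirected navigable path system $\mc P$. If $X$ does not have linear divergence, then there are $r\geq1$, $o\in X$ and $g\in G$ such that $g$ is straight at $o$ for the radius $r$. In particular, $g$ is $\mc P$--contracting.
\end{theorem}

\begin{proof}
Choose $r_0\geq1$ such that every orbit is $r_0$--dense. By Proposition~\ref{prop:divergence}, there are $r\geq r_0$ and $o,x,y\in X$ with $d(o,\{x,y\})>7\mu^2r$ and $\angle_o^r(x,y)\geq25$. Proposition~\ref{prop:serre} provides an element that is straight at $o$, and it is $\mc P$--contracting by Proposition~\ref{prop:contracting}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a non-virtually cyclic group acting properly and coboundedly on $X$, preserving an undirected navigable path system $\mc P$. Then exactly one of the two alternatives of Theorem~\ref{thmi:main} holds.
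\end{theorem}

\begin{proof}
By Theorem~\ref{thm:DMS}, the two conditions in the first alternative are equivalent, and they exclude the second alternative.

Suppose that the divergence of $G$, and hence of $X$, is not linear. Theorem~\ref{thm:cobounded} gives a radius $r$ and a straight, $\mc P$--contracting element $g$. The neck graph for this radius is hyperbolic by Proposition~\ref{prop:hyperbolic}, and $g$ is loxodromic and WPD on it by Proposition~\ref{prop:WPD}. By Theorem~\ref{thm:WPD}, the group $G$ is acylindrically hyperbolic, the element $g$ is Morse, and $G$ has a stable subgroup that is virtually $F_2$. Finally, every asymptotic cone of $G$ has cut-points by Theorem~\ref{thm:DMS}.
\end{proof}

\end{document}
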